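# The convergence theorems of Lévy and Kolmogorov for random coefficient AR(1) processes and perpetuities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $d$-dimensional RCA(1) processes and perpetuities whose coefficients are independent, but not necessarily identically distributed. No moment or contraction condition is imposed. For arbitrary matrices, we prove that tightness along a subsequence implies almost sure convergence from suitably chosen deterministic initial states. For invertible matrices, the only alternative is that all mass escapes to infinity. When $d=1$, and for similarity matrices in any dimension, we prove a necessary and sufficient three-series criterion for convergence. When the matrices are uniformly random, we show in every dimension that a perpetuity which is tight, or has bounded terms, converges absolutely. For i.i.d. coefficients, we also solve an open problem of Erhardsson.

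## 1. Introduction

Let $\{(M_t,Z_t);t=1,2,\ldots\}$ be independent random elements of $\mathbb R^{d\times d}\times\mathbb R^d$, called the *coefficients*. Put $g_t(x)=M_tx+Z_t$ and

$$\Pi_t=M_1\cdots M_t,\qquad V_t=\sum_{i=1}^t\Pi_{i-1}Z_i,\qquad R_t(x)=g_1\circ\cdots\circ g_t(x)=V_t+\Pi_tx,$$

with $\Pi_0=I_d$. The almost sure limit of $V_t$, if it exists, is called a *perpetuity*. If $t$ counts steps into the past, then $R_t(x)$ is the present state of the *random coefficient AR(1) process*, or *RCA(1) process*,

$$X_{t-1}=M_tX_t+Z_t\qquad\forall t=1,2,\ldots,\tag{1.1}$$

started $t$ steps ago at $x$.

Necessary conditions for convergence have mainly been studied for i.i.d. coefficients. For $d=1$, following Vervaat [17], Goldie and Maller [9] showed that, apart from degenerate cases, the following are equivalent: convergence in distribution, almost sure convergence, absolute convergence, and boundedness of the terms. They also gave an integral test. For $d>1$, Bougerol and Picard [3] showed that a nonanticipative stationary solution forces almost sure convergence, provided that no proper affine subspace is invariant. Erhardsson [7] extended most of the equivalences of [9] to $d>1$, under the condition C0: $\|\Pi_t\|\to0$ a.s.

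These results resemble the classical theorems on sums of independent variables, which form the case $M_t=I_d$. The classical theorems, however, do not require identical distributions. By Lévy's theorem, a series of independent terms either converges a.s. after deterministic centering, or its concentration functions tend to $0$. Kolmogorov's three series decide whether it converges. We ask whether there is a theory of the same generality for perpetuities.

The i.i.d. proofs depend on shift invariance, and their conclusions can fail without it, even under C0 (Example 3.1). For coefficients that vary in time, sufficient conditions for convergence of related recursions are given in, for example, [2, 5]. The theorems of Csiszár [4] and Maksimov [13] extend the classical results to locally compact groups. They do not decide our question, since $R_t$ typically leaves every compact subset of the affine group even when $V_t$ converges.

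We prove three main results.

- Theorem 2.1 is Lévy's theorem for arbitrary independent affine maps, with the choice of initial state playing the role of centering. In the invertible case, it also shows that (1.1) has a solution only if it has a causal one. The corresponding statement for recursions on compact groups is false [1, 12].
- Theorem 2.2 is a three-series theorem, which settles the case $d=1$ and the case of similarity matrices.
- Theorem 2.3 shows, for every $d$, that the equivalences of Goldie and Maller need neither identical distributions nor C0, provided that the matrices are uniformly random.

We have not been able to extend Theorem 2.2 to all matrices; see Section 4.

The limit measures in the proof of Theorem 2.1 are those of Furstenberg [8], also used in [3]. We combine them with the halfspace depth of Rado [15] and Tukey [16]. Centering a perpetuity by a median of its remainder goes back to Grincevičius [11]. The form of Theorem 2.2 is analogous to the decomposition, by Dolgopyat and Sarig [6], of a bounded additive functional of a uniformly elliptic Markov chain into a gradient and a term with summable variances.

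The main results are stated and proved in Section 2. Section 3 contains counterexamples and special cases, including the solution of an open problem in [7]. Section 4 describes two remaining questions.

## 2. Main results and proofs

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, and $f\rho$ for the image of a measure $\rho$ under a map $f$. Let

$$\mathscr F_t=\sigma(g_1,\ldots,g_t),\qquad \mathscr G_t=\sigma(g_{t+1},g_{t+2},\ldots),$$

and let $\mathbb P_t$ and $\mathbb E_t$ denote conditioning on $\mathscr F_t$. A *solution* of (1.1) is a sequence $\{X_t;t\ge0\}$, possibly on an extended probability space, which satisfies (1.1) and is such that $X_t$ is independent of $\mathscr F_t$. It is *causal* if each $X_t$ is $\mathscr G_t$-measurable.

**Theorem 2.1.** *For arbitrary independent coefficients, the following are equivalent:*

*(i) there are integers $t_k\to\infty$ and random vectors $Y_k$, independent of the coefficients, such that $\{R_{t_k}(Y_k)\}$ is tight;*

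*(ii) $R_t(m_t)$ converges in distribution for some deterministic sequence $\{m_t\}$;*

*(iii) $R_t(m_t)$ converges a.s. for some deterministic sequence $\{m_t\}$;*

*(iv) there are $\mathscr G_t$-measurable random vectors $X_t$ such that $R_t(X_t)=X_0$ a.s. for all $t\geq0$.*

*If $V_t\to V$ in probability, then one can take $X_0=V$ in (iv), and $V$ as the limit in (iii).*

*If all $M_t$ are a.s. invertible, then (i)–(iv) are also equivalent to each of the following:*

*(v) equation (1.1) has a solution;*

*(vi) equation (1.1) has a causal solution;*

*(vii) $\limsup_{t\to\infty}\sup_{x\in\mathbb R^d}\mathbb P(|R_t(x)|\le K)>0$ for some $K<\infty$.*

For a deterministic sequence $\{m_t;t\ge0\}$, put

$$D_t=R_t(m_t)-R_{t-1}(m_{t-1})=\Pi_{t-1}(Z_t+M_tm_t-m_{t-1}).$$

We call $\{m_t\}$ *admissible* if, almost surely, the three series

$$\sum_{t\geq1}\mathbb P_{t-1}(|D_t|>1),\qquad \sum_{t\geq1}\bigl|\mathbb E_{t-1}(D_t;|D_t|\le1)\bigr|,\qquad \sum_{t\geq1}\mathbb E_{t-1}(|D_t|^2;|D_t|\le1)\tag{2.1}$$

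are finite.

**Theorem 2.2.** *Assume that each $M_t$ is a.s. a scalar multiple of an orthogonal matrix, which is no restriction if $d=1$.*

*(a) Conditions (i)–(iv) of Theorem 2.1 hold if and only if there is an admissible sequence.*

*(b) $V_t$ converges a.s. if and only if there is an admissible sequence such that $\Pi_tm_t\to0$ a.s. The same holds with convergence in probability in both places.*

**Remark 2.1.** Each term in (2.1) is a deterministic function of $\Pi_{t-1}$, determined by the law of $Z_t+M_tm_t-m_{t-1}$. Thus, after centering, the joint law of the two coefficients enters the three series only through their marginals. The centering cannot be omitted; see Example 3.3.

For the third theorem, let $0<\delta<1$. Denote by $\mathscr R_\delta$ the class of laws of random matrices $M$ such that

$$\mathbb P\bigl(|N(\phi M)-a|>\delta a\bigr)\ge\delta\tag{2.2}$$

for every row vector $\phi$, every $a>0$, and every Borel function $N$ with values in $[0,\infty]$ satisfying $N(0)=0$ and $N(\lambda v)=|\lambda|N(v)$ for $\lambda\ne0$. We say that the matrices are *uniformly random* if the following holds.

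**Condition R.** There is a $\delta$ such that, for every $t$, the conditional law of $M_t$ given $Z_t$ a.s. belongs to $\mathscr R_\delta$.

**Theorem 2.3.** *Under Condition R, the following are equivalent:*

*(a) conditions (i)–(iv) of Theorem 2.1 hold;*

*(b) $V_t$ converges in distribution;*

*(c) $V_t$ converges a.s.;*

*(d) $\sum_{t\geq1}|\Pi_{t-1}Z_t|^p<\infty$ a.s. for every $p>0$;*

*(e) $\Pi_{t-1}Z_t\to0$ a.s.;*

*(f) $\sup_t|\Pi_{t-1}Z_t|<\infty$ a.s.*

*If these conditions fail and all $M_t$ are a.s. invertible, then $|V_t|\to\infty$ in probability.*

**Remark 2.2.** For $d=1$, (2.2) says that $\mathbb P(\,||M|-a|>\delta a)\ge\delta$ for all $a>0$. For any $d$, the class $\mathscr R_\delta$ contains the law of $\xi A$ whenever $\xi$ is a real variable with this property and $A$ is an independent matrix. Moreover, a law which dominates $\varepsilon$ times a member of $\mathscr R_\delta$ belongs to $\mathscr R_{\varepsilon\delta}$.

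Condition R therefore holds, for example, if $M_t=A_t+G_t$, where $\{A_t\}$ is any bounded deterministic sequence and $G_t$ is a standard Gaussian matrix independent of $Z_t$. Indeed, the law of $M_t$ then dominates a fixed multiple of the uniform law on a ball centered at $0$. The laws of the $Z_t$ may be completely arbitrary.

We use two standard facts. The first is the conditional Borel–Cantelli lemma [14, Section VII-2]: if $\xi_t\in[0,1]$ is adapted, then

$$\Bigl\{\sum_t\xi_t<\infty\Bigr\}=\Bigl\{\sum_t\mathbb E_{t-1}\xi_t<\infty\Bigr\}\quad\text{a.s.}\tag{2.3}$$

The second is that a supermartingale $H_t$ with values in $[0,1]$ satisfies

$$\sum_t\mathbb E(H_t-H_{t-1})^2\le3.\tag{2.4}$$

This follows by summing the inequality $\mathbb E(H_t-H_{t-1})^2\le\mathbb E(H_t^2-H_{t-1}^2)+2\mathbb E(H_{t-1}-H_t)$.

For a probability measure $\rho$ on $\mathbb R^d$, let $A(\rho)$ be the smallest affine subspace of full measure, and put

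$$D(\rho)=\{x:\rho(H)\ge1/(d+1)\text{ for every closed halfspace }H\ni x\}.$$

By Rado's theorem [15], $D(\rho)$ is nonempty.

**Lemma 2.1.** *Let $f:\mathbb R^d\to\mathbb R^d$ be affine.*

*(a) If $C$ is closed and convex, and $\rho(C)>d/(d+1)$, then $D(\rho)\subset C$.*

*(b) $f(D(\rho))\subset D(f\rho)$.*

*(c) The set $D(\rho)$ is compact and convex. Its centroid $c(\rho)$, taken within its affine hull, is a Borel function of $\rho$. If $f$ is injective on $A(\rho)$, then $c(f\rho)=f(c(\rho))$.*

**Proof.** A point outside $C$ lies in a closed halfspace disjoint from $C$, which gives (a). The inverse image of a closed halfspace containing $f(x)$ is either $\mathbb R^d$ or a closed halfspace containing $x$, which gives (b).

A halfspace containing a point of a segment contains one of its endpoints, so $D(\rho)$ is convex. Let $\rho_n\to\rho$ weakly, and let $x_n\in D(\rho_n)$. By (a), the sequence $\{x_n\}$ is bounded. If $x$ is a limit point and $H\ni x$ is a closed halfspace, then every closed $\varepsilon$-neighbourhood of $H$ has $\rho$-measure at least $1/(d+1)$, by the portmanteau theorem. Hence $x\in D(\rho)$.

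It follows that $D$ is compact-valued and upper semicontinuous, and so Borel for the Hausdorff metric. The centroid is continuous on the compact convex sets of each fixed dimension, so $c$ is Borel.

If $f$ is injective on $A(\rho)$, choose an affine map $h$ such that $h\circ f$ is the identity on $A(\rho)$. By (b), $h(D(f\rho))\subset D(\rho)$. By (a), $D(f\rho)\subset f(A(\rho))$, and $f\circ h$ is the identity on this set. Therefore $D(f\rho)=f(D(\rho))$, and the centroids correspond. ∎

**Proof of Theorem 2.1.** The implications (iii) ⇒ (ii) ⇒ (i) are immediate.

*(iv) ⇒ (iii).* Let $\nu_t$ be the law of $X_t$, and choose $m_t\in D(\nu_t)$. The conditional law of $X_0$ given $\mathscr F_t$ is $R_t\nu_t$. By martingale convergence, almost surely, $R_t\nu_t(B)\to1$ for every closed rational ball $B$ containing $X_0$. By Lemma 2.1(a) and (b), each such ball contains $R_t(m_t)$ for all large $t$. Thus $R_t(m_t)\to X_0$ a.s.

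*(i) ⇒ (iv).* We proceed in three steps.

*Step 1: removing invisible directions.* Let $L_s$ be the orthogonal complement of the subspace $\{y:\Pi_sy=0\text{ a.s.}\}$, and let $P_s$ be the orthogonal projection onto $L_s$. Then $\Pi_sP_s=\Pi_s$ a.s. The maps $\tilde g_t=P_{t-1}\circ g_t$ are independent, and induction gives

$$\tilde g_1\circ\cdots\circ\tilde g_t=R_t\quad\text{a.s.}$$

The sets of unit vectors $y\in L_s$ with $\mathbb P(|\Pi_sy|>1/n)>1/n$ are relatively open, increase with $n$, and cover the unit sphere of $L_s$. By compactness, there is a $\delta_s>0$ such that every $L_s$-valued random vector $Y$ independent of $\mathscr F_s$ satisfies

$$\mathbb P(|Y|>K)\le\delta_s^{-1}\,\mathbb P(|\Pi_sY|>\delta_sK)\qquad\forall K>0.\tag{2.5}$$

*Step 2: constructing a solution.* For $t_k>s$, put $Y_s^k=\tilde g_{s+1}\circ\cdots\circ\tilde g_{t_k}(Y_k)$. This vector lies in $L_s$, is independent of $\mathscr F_s$, and satisfies $\Pi_sY_s^k=R_{t_k}(Y_k)-V_s$. By (2.5), it is tight in $k$.

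Passing to a subsequence, we may assume that its law converges to some $\nu_s$ for every $s$. Then $\nu_{s-1}$ is the law of $\tilde g_s(Y)$, where $Y$ has law $\nu_s$ and is independent of $\tilde g_s$. Kolmogorov's extension theorem now gives random vectors $U_s$ such that

$$U_{s-1}=\tilde g_s(U_s),\qquad (U_s,g_{s+1},g_{s+2},\ldots)\text{ is independent of }\mathscr F_s.$$

*Step 3: making the solution causal.* Let $\rho_s$ be the conditional law of $U_s$ given $\mathscr G_s$. By the independence above, it is also the conditional law given all the coefficients. Hence, almost surely,

$$\rho_{s-1}=\tilde g_s\rho_s,\qquad A(\rho_{s-1})=\tilde g_s(A(\rho_s))\qquad\forall s\ge1.$$

The dimension of $A(\rho_s)$ is therefore nondecreasing in $s$, and so eventually constant. For all large $s$, the map $\tilde g_s$ is then injective on $A(\rho_s)$, and Lemma 2.1(c) gives $c(\rho_{s-1})=\tilde g_s(c(\rho_s))$. Consequently, the limit

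$$X_s=\lim_{t\to\infty}\tilde g_{s+1}\circ\cdots\circ\tilde g_t(c(\rho_t))$$

exists a.s., the sequence being eventually constant. It is $\mathscr G_s$-measurable and satisfies $X_{s-1}=\tilde g_s(X_s)$. This proves (iv).

*The case when $V_t\to V$ in probability.* Put $Y_s^t=\tilde g_{s+1}\circ\cdots\circ\tilde g_t(0)$. Since $\Pi_s(Y_s^t-Y_s^u)=V_t-V_u$, inequality (2.5) shows that $Y_s^t$ converges in probability as $t\to\infty$. Its limit $X_s$ is $\mathscr G_s$-measurable, and $R_s(X_s)=V$. The proof of (iv) ⇒ (iii) then gives $R_t(m_t)\to V$ a.s.

*The invertible case.* Since $R_{t-1}$ is injective, (iv) implies (vi), and clearly (vi) implies (v). If (v) holds, take $Y_t$ with the law of $X_t$, independent of the coefficients. Then $R_t(Y_t)$ has the law of $X_0$, so (i) holds. Since (iii) implies (vii), it remains to prove (vii) ⇒ (v).

Choose $t_k\to\infty$ and $x_k$ such that $\mathbb P(|R_{t_k}(x_k)|\le K)\ge\varepsilon>0$. Along a subsequence, the law of $g_{s+1}\circ\cdots\circ g_{t_k}(x_k)$ converges vaguely to a measure $\nu_s$ for every $s$, and $\nu_0(\mathbb R^d)\ge\varepsilon$.

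If $f$ is continuous and vanishes at infinity, then so does $x\mapsto\mathbb Ef(g_s(x))$, by invertibility and dominated convergence. Therefore

$$\int f\,d\nu_{s-1}=\int\mathbb Ef(g_s(x))\,\nu_s(dx).$$

In particular, all $\nu_s$ have the same positive mass. After normalizing them, we obtain a solution of (1.1) as in Step 2. ∎

**Proof of Theorem 2.2.** *Sufficiency.* Suppose that $\{m_t\}$ is admissible. By (2.3), $|D_t|\le1$ for all large $t$. The martingale with increments

$$D_tI\{|D_t|\le1\}-\mathbb E_{t-1}(D_t;|D_t|\le1)$$

has finite predictable quadratic variation, so it converges a.s. Together with the second series in (2.1), this shows that $R_t(m_t)$ converges a.s. Since $V_t=R_t(m_t)-\Pi_tm_t$, sufficiency follows in both (a) and (b).

*Necessity.* We center by a smoothly trimmed mean. Fix a nondecreasing $C^2$ function $\Lambda$ on $[0,1]$ which equals $0$ on $[0,\frac14]$ and $1$ on $[\frac34,1]$. Let $L$ be a bound for $|\Lambda'|$ and $|\Lambda''|$.

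For a probability measure $\rho$ on $\mathbb R^d$ and a unit vector $u$, put $F_\rho(u,x)=\rho\{y:u\cdot y\le x\}$. Let $T_u(\rho)$ be the mean of the distribution function $\Lambda(F_\rho(u,\cdot))$. If $\rho\{y:\alpha\le u\cdot y\le\beta\}\ge\frac34$, this distribution is carried by $[\alpha,\beta]$, so

$$T_u(\rho)=\beta-\int_\alpha^\beta\Lambda(F_\rho(u,x))\,dx\in[\alpha,\beta].\tag{2.6}$$

With $\omega$ the uniform probability measure on the unit sphere, define

$$T(\rho)=d\int u\,T_u(\rho)\,\omega(du).$$

Since $\omega$ is orthogonally invariant and $d\int u(u\cdot a)\,\omega(du)=a$, we have $T(f\rho)=f(T(\rho))$ whenever $f(x)=a+rOx$, with $r\ge0$ and $O$ orthogonal.

Let $X_t$ be as in Theorem 2.1(iv), with law $\nu_t$. Put $m_t=T(\nu_t)$ and $\rho_t=R_t\nu_t$. Then $\rho_t$ is the conditional law of $X_0$ given $\mathscr F_t$, and

$$R_t(m_t)=T(\rho_t).$$

Since $\rho_t$ converges weakly to the point mass at $X_0$, (2.6) gives $R_t(m_t)\to X_0$ a.s.

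To prove admissibility, fix a positive integer $K$, write $F_t=F_{\rho_t}(u,x)$, and put

$$D_t^K=-d\int\!\!\int_{-K}^Ku\,\bigl(\Lambda(F_t)-\Lambda(F_{t-1})\bigr)\,dx\,\omega(du).$$

For fixed $(u,x)$, the sequence $F_t$ is a martingale with values in $[0,1]$. By Taylor's formula,

$$|\Lambda(F_t)-\Lambda(F_{t-1})|\le L|F_t-F_{t-1}|,\qquad \bigl|\mathbb E_{t-1}\bigl(\Lambda(F_t)-\Lambda(F_{t-1})\bigr)\bigr|\le L\,\mathbb E_{t-1}(F_t-F_{t-1})^2.$$

Using (2.4), Fubini's theorem and the Cauchy–Schwarz inequality, we get

$$\sum_t\mathbb E|D_t^K|^2\le3(2KdL)^2,\qquad\sum_t\mathbb E\,|\mathbb E_{t-1}D_t^K|\le6KdL.$$

Each of the three terms in (2.1), formed with $D_t^K$, is at most $|\mathbb E_{t-1}D_t^K|+\mathbb E_{t-1}|D_t^K|^2$. Hence, the three series for $D_t^K$ are a.s. finite.

On the event $\{|X_0|<K\}$, (2.6) shows that $D_t=D_t^K$ for all large $t$. By (2.3), $\sum_t\mathbb P_{t-1}(D_t\ne D_t^K)<\infty$ a.s. on this event. Corresponding terms of the series for $D_t$ and $D_t^K$ differ by at most $2\mathbb P_{t-1}(D_t\ne D_t^K)$. Letting $K\to\infty$, we conclude that $\{m_t\}$ is admissible, which proves (a).

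For (b), take $X_0=V$, as Theorem 2.1 allows. Then $\Pi_tm_t=R_t(m_t)-V_t\to0$, in the same sense as $V_t\to V$. ∎

The proof of Theorem 2.3 rests on two more lemmas. We fix a row vector $e$ and put $\phi_t=e\Pi_t$. The first lemma says that a scale which keeps fluctuating must decay quickly, because a bounded supermartingale has finite quadratic variation.

**Lemma 2.2.** *Assume that the law of each $M_t$ belongs to $\mathscr R_\delta$. For $t\geq0$, let $h_t(\phi,x)\in[0,1]$ be a Borel function, nonincreasing in $x>0$, such that*

$$h_t(0,x)=0,\qquad h_t(\lambda\phi,|\lambda|x)=h_t(\phi,x)\quad\forall\lambda\ne0.$$

*Assume that $H_t(x)=h_t(\phi_t,x)$ is a supermartingale for each $x$, and that $H_0(x)\to0$ as $x\to\infty$. For $0<\eta<1$, put*

$$\sigma_t=\inf\{x>0:H_t(x)\le\eta\}.$$

*Then $\sum_t\sigma_t^p<\infty$ a.s. for every $p>0$.*

**Proof.** Let $\theta=p/2$, and define

$$N_t(\phi)=\Bigl(\int_0^\infty\bigl(h_t(\phi,x)-\eta/2\bigr)^+\theta x^{\theta-1}\,dx\Bigr)^{1/\theta},\qquad S_t=N_t(\phi_t)^\theta.$$

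The function $N_t$ is homogeneous as required in (2.2), and $S_t\ge(\eta/2)\sigma_t^\theta$. It therefore suffices to show that $\sum_tS_t^2<\infty$ a.s.

Let $S_t^K$ be the integral defining $S_t$, restricted to $(0,K)$. By (2.4) and the Cauchy–Schwarz inequality,

$$\sum_t\mathbb E(S_t^K-S_{t-1}^K)^2\le3K^{2\theta}.$$

We have $S_t=S_t^K$ for all $t$ unless $\sup_tH_t(K)>\eta/2$. By the maximal inequality, this event has probability at most $2H_0(K)/\eta$. Letting $K\to\infty$, we see that, almost surely, all $S_t$ are finite and $\sum_t(S_t-S_{t-1})^2<\infty$.

On $\{S_{t-1}>0\}$, apply (2.2) conditionally on $\mathscr F_{t-1}$, with $N=N_t$, $\phi=\phi_{t-1}$ and $a=N_{t-1}(\phi_{t-1})$. With conditional probability at least $\delta$, we have $|S_t-S_{t-1}|\ge\kappa S_{t-1}$, where

$$\kappa=\min\{(1+\delta)^\theta-1,\ 1-(1-\delta)^\theta\}>0.$$

Hence

$$\mathbb E_{t-1}\bigl((S_t-S_{t-1})^2\wedge1\bigr)\ge\delta\bigl((\kappa S_{t-1})^2\wedge1\bigr),$$

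and (2.3) completes the proof. ∎

**Lemma 2.3.** *Let $\xi_t,\tau_t\ge0$ be finite and adapted, with $\sum_t\tau_t^p<\infty$ a.s. for some $p>0$. Put $A_t(x)=\{\xi_t>x>\tau_t\}$. Suppose that, for all $t$ and all $x>0$,*

$$\mathbb P_t\bigl(A_s(x)\text{ occurs for no }s>t\bigr)\ge\tfrac12\quad\text{a.s. on }A_t(x).$$

*Then $\sum_t\xi_t^p<\infty$ a.s.*

**Proof.** The events that $A_t(x)$ is the last to occur are disjoint for different $t$. Therefore $\sum_t\mathbb P(A_t(x))\le2$, and

$$\sum_t\mathbb E\bigl((\xi_t\wedge1)^p-\tau_t^p\bigr)^+=\int_0^1\sum_t\mathbb P(A_t(x))\,px^{p-1}\,dx\le2.$$

Thus $\sum_t(\xi_t\wedge1)^p<\infty$ a.s., which gives the claim. ∎

**Proof of Theorem 2.3.** The implications (d) ⇒ (c) ⇒ (b) ⇒ (a) and (c) ⇒ (e) ⇒ (f) are immediate. The last assertion follows from Theorem 2.1(vii).

To prove (d), it is enough to show that $\sum_t|W_t|^p<\infty$ a.s., where $W_t=\phi_{t-1}Z_t$, for each fixed $e$ and each $0<p\le1$. Since (2.2) is preserved under mixtures, the law of each $M_t$ belongs to $\mathscr R_\delta$.

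*(f) ⇒ (d).* Take $\eta=\frac12$ and

$$h_t(\phi,x)=\mathbb P\Bigl(\sup_{s>t}|\phi M_{t+1}\cdots M_{s-1}Z_s|>x\Bigr).$$

Then $H_t(x)=\mathbb P_t(\sup_{s>t}|W_s|>x)$ is a supermartingale, and $H_0(x)\to0$ by (f). Lemma 2.2 gives $\sum_t\sigma_t^p<\infty$ a.s.

On $\{\sigma_t<x\}$, no later $|W_s|$ exceeds $x$, with conditional probability at least $\frac12$. We can therefore apply Lemma 2.3 with $\xi_t=|W_t|$ and $\tau_t=\sigma_t$.

*(a) ⇒ (d).* Let $X_t$ be as in Theorem 2.1(iv), with law $\nu_t$, and choose $m_t\in D(\nu_t)$. Put $y_t=eR_t(m_t)$, and let $\rho_t$ be the conditional law of $eX_0$ given $\mathscr F_t$. We first show that

$$\sum_t|y_t-y_{t-1}|^p<\infty\quad\text{a.s.}\tag{2.7}$$

Take $\eta=1/(d+3)$ and

$$h_t(\phi,x)=1-\sup_y\mathbb P(y<\phi X_t<y+x).$$

The supremum may be restricted to rational $y$. Since $H_t(x)=1-\sup_y\rho_t((y,y+x))$ is a countable infimum of martingales, it is a supermartingale. Lemma 2.2 gives $\sum_t\sigma_t^p<\infty$ a.s.

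Fix $x>0$ and put $I_t=[y_t-x,y_t+x]$. By Lemma 2.1(a), applied to $\nu_t$, every closed interval of $\rho_t$-measure greater than $d/(d+1)$ contains $y_t$. Since $1-\eta>d/(d+1)$, it follows that

$$\rho_t(I_t)\ge1-\eta\ge\tfrac34\quad\text{on }\{\sigma_t<x\}.$$

Suppose that $\sigma_t<x$. Apply the maximal inequality to the martingale $\rho_s(\mathbb R\setminus I_t)$, $s\ge t$. With conditional probability at least $\frac12$, we have $\rho_s(I_t)>\frac12$ for all $s\ge t$.

On this event, $I_s$ meets $I_t$ whenever $s\ge t$ and $\sigma_s<x$, so that $|y_s-y_t|\le2x$. In particular, $|y_s-y_{s-1}|\le4x$ whenever $s>t$ and $\sigma_{s-1}\vee\sigma_s<x$. Lemma 2.3, with $\xi_t=|y_t-y_{t-1}|/4$ and $\tau_t=\sigma_{t-1}\vee\sigma_t$, now gives (2.7).

It remains to remove the centering. Put $\zeta_t=\phi_tm_t$, so that

$$y_t-y_{t-1}=\zeta_t+b_t,\qquad b_t=W_t-\zeta_{t-1}.$$

Condition on $\mathscr F_{t-1}$ and $Z_t$, and denote the conditional expectation by $\mathbb E'$. Then $b_t$ is fixed, and the law of $M_t$ belongs to $\mathscr R_\delta$.

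Let $\zeta_t'$ be a conditionally independent copy of $\zeta_t=\phi_{t-1}M_tm_t$. By (2.2) with $N(v)=|vm_t|$, we have $|\zeta_t'-\zeta_t|\ge\delta|\zeta_t|$ with probability at least $\delta$, also conditionally on $\zeta_t$. The function $f(x)=|x|^p\wedge1$ is subadditive and satisfies $f(\delta x)\ge\delta f(x)$. Therefore

$$\delta^2\,\mathbb E'f(\zeta_t)\le\mathbb E'f(\zeta_t-\zeta_t')\le2\,\mathbb E'f(\zeta_t+b_t),$$

and so

$$\mathbb E_{t-1}f(\zeta_t)\le2\delta^{-2}\,\mathbb E_{t-1}f(y_t-y_{t-1}).$$

By (2.7) and two applications of (2.3), $\sum_t|\zeta_t|^p<\infty$ a.s. Since $W_t=(y_t-y_{t-1})-\zeta_t+\zeta_{t-1}$, this proves (d). ∎

## 3. Counterexamples and special cases

We first show that the centerings and hypotheses in Section 2 are needed. We then consider positive multipliers and i.i.d. coefficients.

In all the examples, $d=1$ and $\varepsilon_1,\varepsilon_2,\ldots$ are independent symmetric signs. In the first three, $Z_t=c_{t-1}-M_tc_t$ for a deterministic sequence $\{c_t\}$. Then $R_t(c_t)=c_0$, so Theorem 2.1(iii) holds, while

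$$V_t=c_0-\Pi_tc_t.$$

**Example 3.1.** Let $M_t=\varepsilon_t/2$ and $c_t=2^t$. Then C0 holds, and the law of $V_t=1-\varepsilon_1\cdots\varepsilon_t$ is the same for all $t\geq1$. However, $V_t$ does not converge in probability. Thus, Theorem 2.1 in [7] fails without identical distributions, and our Theorem 2.1 fails without a choice of initial states.

**Example 3.2.** Let $M_t=\exp(\varepsilon_t)$ and $c_t=\exp\{-t^{1/2}(\log\log(t+3))^{1/4}\}$. By the central limit theorem, $V_t$ converges in probability. By the law of the iterated logarithm, it is a.s. unbounded. The law of $M_t$ belongs to $\mathscr R_{1/2}$, so the conditioning on $Z_t$ in Condition R cannot be omitted.

**Example 3.3.** Let $M_t=\varepsilon_t$ and $c_t=(t+4)^{-1/2}$. Then $V_t$ converges a.s. For $m_t=0$, however, the third series in (2.1) equals $\sum_t(c_{t-1}^2+c_t^2)=\infty$. Thus, the conditional three-series test is not necessary for convergence unless a centering is allowed.

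**Example 3.4.** Let $M_1=(1+\varepsilon_1)/2$ and $Z_1=0$, and let $M_t=1$ and $Z_t=\varepsilon_t$ for $t\ge2$. For every $K$, the supremum in Theorem 2.1(vii) tends to $\frac12$, but (i) fails. Invertibility is therefore needed for (vii) ⇒ (i).

**Remark 3.1.** For $M_t=I_d$, the implication (vii) ⇒ (iii) in Theorem 2.1 is Lévy's theorem, and Theorem 2.2 is a centered form of Kolmogorov's theorem. Theorem 2.3 has no counterpart for sums, as shown by $Z_t=\varepsilon_t/t$ and $Z_t=\varepsilon_t$. Uniform randomness of the multipliers rules out convergence that is not absolute.

**Remark 3.2.** If $d=1$ and $M_t>0$ a.s. for all $t$, then convergence of $V_t$ in distribution implies convergence in probability. To see this, choose $m_t$ such that $R_t(m_t)\to W$ a.s. Then $\Pi_tm_t$ is tight. We apply Lévy's theorem to the sums $\log\Pi_t$.

If their concentration functions tend to $0$, then $\Pi_tm_t\to0$ in probability. Otherwise, $\Pi_tm_t=b_t\Xi_t$, where $\Xi_t\to\Xi\in(0,\infty)$ a.s. and $\{b_t\}$ is deterministic and bounded. Since $\mathbb E\arctan(W-b\Xi)$ is strictly decreasing in $b$, convergence in distribution forces $b_t$ to converge. By Example 3.2, the convergence of $V_t$ need not be almost sure.

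Finally, let the coefficients be i.i.d., and put $Y_t=\min_{1\le i<t}|M_i\cdots M_{t-1}Z_t|$ for $t\geq2$. Consider the condition

$$\sum_t\mathbb P(Y_t>x)<\infty\qquad\forall x>0.\tag{3.1}$$

Theorem 2.1 and Remark 2.1 in [7] show that $\Pi_{t-1}Z_t\to0$ a.s. always implies (3.1), and that (3.1) together with C0 implies $\sum_t|\Pi_{t-1}Z_t|<\infty$ a.s. Remark 3.1 in [7] asks whether C0 can be omitted in the latter statement. The answer is yes.

**Proposition 3.1.** *For arbitrary i.i.d. coefficients, (3.1) implies that $\sum_t|\Pi_{t-1}Z_t|<\infty$ a.s. Hence, (3.1) is necessary and sufficient for the existence of the perpetuity.*

**Proof.** Let $L$ be the linear span of the supports of the vectors $\Pi_{k-1}Z_k$, $k\ge1$. Then $Z_1\in L$ a.s. and, by independence, $M_1L\subset L$ a.s. The case $L=\{0\}$ is trivial. Restricting to $L$, we may assume that $L=\mathbb R^d$ and that the first $r$ supports span it. It is enough to prove C0.

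By compactness, as in the proof of (2.5), there is a $c\in(0,1)$ with the following property. For each matrix $A\neq0$, there is a $k\le r$ such that

$$\mathbb P\Bigl(|A\Pi_{k-1}Z_k|>c\|A\|,\ \max_{j<k}\|\Pi_j\|<1/c\Bigr)>c.$$

Let $B_n$ be the event that, for some $t\in\{n+1,\ldots,n+r\}$,

$$|\Pi_{t-1}Z_t|>c\|\Pi_n\|\qquad\text{and}\qquad\max_{n\le j<t}\|\Pi_j\|\le\|\Pi_n\|/c.$$

Then $B_n\in\mathscr F_{n+r}$, and $\mathbb P_n(B_n)>c$ on $\{\Pi_n\ne0\}$.

Let $C_n\in\mathscr F_n$ be any events contained in $\{\Pi_n\neq0\}$. Applying (2.3) along each residue class modulo $r$, we find that $B_n\cap C_n$ occurs infinitely often, almost surely on the event that $C_n$ does.

First take $C_n=\{\|\Pi_n\|=\max_{0\le j\le n}\|\Pi_j\|\}$. On $B_n\cap C_n$, with $t$ as above,

$$|M_i\cdots M_{t-1}Z_t|\ge\frac{|\Pi_{t-1}Z_t|}{\|\Pi_{i-1}\|}>c^2\qquad\forall\,1\leq i<t,$$

so that $Y_t>c^2$. By (3.1), $Y_t\to0$ a.s. Hence, only finitely many $C_n$ occur, and $\sup_n\|\Pi_n\|<\infty$ a.s. It follows that

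$$|\Pi_{t-1}Z_t|\le Y_t\sup_n\|\Pi_n\|\to0\quad\text{a.s.}$$

Now take $C_n=\{\|\Pi_n\|>\varepsilon\}$. On $B_n\cap C_n$, one of the next $r$ terms has norm greater than $c\varepsilon$. Again, only finitely many $C_n$ occur. Since $\varepsilon>0$ is arbitrary, C0 holds. ∎

## 4. Suggestions for future research

Two questions remain. The first is whether Theorem 2.2 holds for arbitrary matrices. Its sufficiency part does, with the same proof. By Theorem 2.3, its necessity part holds under Condition R, with $m_t=0$. The general case is not covered, because the trimmed mean in our proof commutes with similarities but not with all affine maps.

The second is whether Condition R can be weakened. For $d>1$, it excludes a typical finitely supported law of $M_t$. It would be of interest to replace it by irreducibility assumptions of the kind used in the nonstationary Furstenberg theorem [10].
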